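\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\RF}{\mathcal{RF}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mm}{m}

\title[Recursive freeness and the icosahedron]
{Recursive freeness\\ and the icosahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short geometric proof of the theorem of Cuntz and Hoge that their arrangement of $27$ planes in $\CC^3$ is free but not recursively free. The machine computations are replaced by the symmetries of an icosahedron in the Riemann sphere. The same description explains why the intersection lattice has a recursively free realization over $\FF_{11}$.
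\end{abstract}

\maketitle

\section{Introduction}

Terao's Addition-Deletion Theorem (see \cite{T80} or Thm.\ \ref{adddel}) produces new free arrangements from old ones, one hyperplane at a time. The arrangements which it reaches from the empty ones are called \emph{recursively free} (Def.\ \ref{def:recfree}). The question whether these are all the free arrangements (see \cite[3.6]{Z87}, \cite[4.3]{OT}) was answered by Cuntz and Hoge \cite{CH}: there is a counterexample $\Ac$ in $\CC^3$ which consists of the $15$ reflection planes of type $H_3$ and an orbit of $12$ further planes.

Their proof rests on three computations: the intersection lattice of $\Ac$, the exponents of a multirestriction, and a test of $1186$ planes which might be added to $\Ac$. Abe, Cuntz, Kawanoue and Nozawa \cite{ACKN} later found a different counterexample with $13$ planes, which is the least possible number in $\CC^3$. It is given by explicit equations and can be checked by hand. M\"ucksch \cite{M17} determined the recursively free reflection arrangements.

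In this note we prove the theorem of Cuntz and Hoge, for their original arrangement, without a list of equations or incidences, without computing a derivation, and without enumerating candidates for a new plane (Thm.\ \ref{main}). We keep the outline of \cite{CH}: Yoshinaga's criterion gives freeness, and then no plane can be added or removed. The simplification comes from viewing the projective plane as the set of pairs of points on a sphere, a classical device used by Klein \cite{K84}. The lattice is then read off from the icosahedron. Freeness follows because one line carries $11$ intersection points and no double point. The search through new planes reduces to a short count, because a M\"obius transformation which takes ten vertices of the icosahedron to vertices is a symmetry.

Cuntz and Hoge also observed that the lattice of $\Ac$ has a recursively free realization over $\FF_{11}$, so that the lattice does not determine recursive freeness. We recover this in Remark \ref{F11}. The further examples mentioned in \cite{CH} are not treated here.

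\section{Preliminaries}

Our general reference is \cite{OT}. All arrangements are central, and double braces denote multisets.

\begin{defin}
Let $\Ac$ be an arrangement in $K^r$, let $S=K[x_1,\ldots,x_r]$, and choose a linear form $\alpha_H$ with kernel $H$ for each $H\in\Ac$. Given positive integers $\mm(H)$, $H\in\Ac$, put
\[ D(\Ac,\mm)=\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_H^{\mm(H)}S \text{ for all } H\in\Ac\}. \]
The \emph{degree} of a homogeneous derivation is the degree of its coefficients. If $D(\Ac,\mm)$ is a free $S$-module, then $(\Ac,\mm)$ is \emph{free}, and the degrees of a homogeneous basis are its \emph{exponents}. For $\mm\equiv1$ we say that $\Ac$ is free with exponents $\exp\Ac$.
\end{defin}

For $H\in\Ac$ let $\Ac'=\Ac\setminus\{H\}$ and $\Ac''=\Ac^H=\{H\cap H'\mid H'\in\Ac'\}$.

\begin{theor}[Addition-Deletion, {\cite[Thm.~4.51]{OT}}]\label{adddel}
Let $\Ac''$ be free with exponents $\{\{b_1,\ldots,b_{r-1}\}\}$. Then $\Ac$ is free with exponents $\{\{b_1,\ldots,b_{r-1},b_r\}\}$ if and only if $\Ac'$ is free with exponents $\{\{b_1,\ldots,b_{r-1},b_r-1\}\}$.
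\end{theor}

\begin{defin}[{\cite[Def.~4.60]{OT}}]\label{def:recfree}
The class $\RF$ of \emph{recursively free} arrangements is generated from the empty arrangements by two rules:
\begin{enumerate}
\item if $\Ac',\Ac''\in\RF$ and $\exp\Ac''\subset\exp\Ac'$, then $\Ac\in\RF$;
\item if $\Ac,\Ac''\in\RF$ and $\exp\Ac''\subset\exp\Ac$, then $\Ac'\in\RF$.
\end{enumerate}
\end{defin}

An arrangement of $n\ge1$ lines in $K^2$ is recursively free with exponents $\{\{1,n-1\}\}$. We regard a nonempty arrangement $\Ac$ in $K^3$ as a set of lines in the projective plane, and write $\Ac_p$ for the set of those which pass through a point $p$. For any line $H$, whether in $\Ac$ or not, let $n_H$ be the number of points in which $H$ meets the lines of $\Ac\setminus\{H\}$. The characteristic polynomial is
\[ \chi_\Ac(t)=(t-1)\bigl(t^2-(|\Ac|-1)t+c(\Ac)\bigr), \]
where, summing over the intersection points,
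\[ c(\Ac)=\sum_p(|\Ac_p|-1)-(|\Ac|-1). \]
The \emph{multirestriction} to $H\in\Ac$ is $(\Ac^H,\mm^H)$ with $\mm^H(p)=|\Ac_p|-1$. It is always free, and its two exponents have sum $|\Ac|-1$ (see \cite[1.4]{Y14}).

\begin{theor}[{\cite[Thm.~3.2, Cor.~3.3]{Y05}}]\label{yosh}
Let $\Ac$ be an arrangement in $\CC^3$, and let $d_1,d_2$ be the exponents of its multirestriction to some $H\in\Ac$. Then $c(\Ac)\ge d_1d_2$. If equality holds, then $\Ac$ is free with exponents $\{\{1,d_1,d_2\}\}$.
\end{theor}

\section{The counterexample}

We need two elementary lemmas. The first one is known: it follows from \cite[Ex.~2.2]{WY}, and the idea of differentiating the coefficients is used by Abe, see \cite{Y14}.

\begin{lemma}\label{mult}
The exponents of $n\ge1$ lines in $\CC^2$ with multiplicities at least two are at least $n$.
\end{lemma}
\begin{proof}
Let $\theta=f\partial_x+g\partial_y$ be a nonzero element of the module, homogeneous of degree $d<n$. For each of the lines $\ker\alpha$ we have $\alpha^2\mid\theta(\alpha)$. Hence $P=yf-xg$ vanishes on all $n$ lines. Since $\alpha$ divides both partial derivatives of $\theta(\alpha)$, so do $yf_x-xg_x$ and $yf_y-xg_y$. These two forms have degree $d<n$ and are thus zero, which means that $P_x=-g$ and $P_y=f$. Euler's identity now gives
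\[ (d+1)P=xP_x+yP_y=P. \]
As $\theta\neq0$ we have $P\ne0$, so $d=0$. Then $P$ is linear and $n=1$. This proves the assertion for $n\ge2$, the only case in which it is claimed or used below; a single line has the exponent $0$ and is to be excluded.
\end{proof}

Identify $\CC\cup\{\infty\}$ with the unit sphere in $\RR^3$ by stereographic projection, so that rotations become M\"obius transformations. Let $I$ be the set of the $12$ vertices of an inscribed regular icosahedron, let $G\cong A_5$ be its rotation group, and let $\zeta=e^{2\pi i/5}$. An \emph{axis} will be the pair of fixed points of a nontrivial element of $G$, and its \emph{order} is the number of elements of $G$ which fix both points. We recall two facts.
\begin{enumerate}
\item[(a)] There are $15$, $10$ and $6$ axes of orders $2$, $3$ and $5$ respectively. Those of order $5$ are the antipodal pairs in $I$. The stabilizer of an axis of order $n$ is dihedral of order $2n$, so exactly $n$ of the $15$ involutions in $G$ exchange its two points.
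\item[(b)] Two distinct, non-antipodal vertices $u,v$ are exchanged by exactly one rotation of the sphere, a half-turn. It lies in $G$, because $u$ is adjacent to $v$ or to its antipode, and $G$ is transitive on directed edges.
\end{enumerate}

\begin{lemma}\label{ten}
A M\"obius transformation $g$ with $|I\cap gI|\ge10$ lies in $G$.
\end{lemma}
\begin{proof}
In a suitable coordinate $w$, the vertices are $\infty$, $0$, $\zeta^j$ and $-\rho\zeta^j$, where $0\le j<5$ and $\rho=(3-\sqrt5)/2<1/2$. So all finite vertices lie in the convex pentagon with corners $\zeta^j$. We are free to invert $g$ and to multiply it on either side by elements of $G$. Thus we may assume that $g$ fixes $\infty$ and that $g(w)=aw+b$ with $|a|\ge1$.

At most two vertices are sent outside $I$, so at least three corners are sent into the pentagon. Two of these three span a diagonal. The diagonals are the only segments of maximal length in the pentagon, so $g$ maps this diagonal onto a diagonal. After multiplying by rotations $w\mapsto\zeta^jw$, we may assume that $g$ preserves $\{\zeta,\zeta^{-1}\}$. Then $g$ is the identity or $g(w)=\zeta+\zeta^{-1}-w$. The latter map sends three vertices outside $I$, since $0<g(0)<1$ and $\operatorname{Re}g(\zeta^{\pm2})>1$.
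\end{proof}

Let $V\cong\CC^3$ be the space of polynomials in $w$ of degree at most two. Taking roots, with missing roots at $\infty$, identifies its projective plane with the set of unordered pairs $\{u,v\}$ of points of the sphere, where $u=v$ is allowed. A line has an equation $a\,uv+b(u+v)+c=0$. According as $ac=b^2$ or not, it is of the form
\[ T_v=\{\text{all pairs containing }v\}\qquad\text{or}\qquad
L_\tau=\{\text{all pairs }\{u,\tau u\}\}, \]
where $\tau$ is the M\"obius involution $u\mapsto-(bu+c)/(au+b)$. Every point $v$ and every M\"obius involution $\tau$ occurs for exactly one line.

\begin{defin}\label{def:A}
Let
\[ \Ac:=\{L_s\mid s\in G\text{ an involution}\}\ \cup\ \{T_v\mid v\in I\}. \]
We call these $15$ lines $L_s$ the \emph{mirrors} and these $12$ lines $T_v$ the \emph{tangents}.
\end{defin}

\begin{remar}
This is the arrangement of \cite{CH}. The isomorphism
\[ \CC^3\to V,\qquad (x,y,z)\mapsto (x-iy)w^2-2zw-(x+iy) \]
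takes a real unit vector to a polynomial whose roots are this vector and its antipode. It is therefore compatible with rotations on the real projective points, and hence on all points. It also follows that $L_s$ is the plane perpendicular to the axis of $s$. So the mirrors are the reflection planes of the Coxeter group $W=G\times\{\pm1\}$ of type $H_3$. The discriminant is $4(x^2+y^2+z^2)$, and the lines $T_v$, with $v$ on the sphere, are the lines tangent to this conic. In other words, they are the planes $\beta^\perp$ with $(\beta,\beta)=0$.

The remaining planes in \cite{CH} form the $W$-orbit of $\beta^\perp$ for $\beta=\alpha_1-\zeta^2\alpha_2$, where $\alpha_1,\alpha_2$ are simple roots of length one with $2(\alpha_1,\alpha_2)=\zeta^2+\zeta^3$. Now $(\beta,\beta)=1+\zeta^4-\zeta^2(\zeta^2+\zeta^3)=0$, and $\beta^\perp$ contains the axis $\alpha_1^\perp\cap\alpha_2^\perp$ of order $5$. Hence $\beta^\perp=T_v$ for some $v\in I$, and its orbit consists of the $12$ tangents.
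\end{remar}

\begin{theor}[Cuntz--Hoge]\label{main}
The arrangement $\Ac$ is free with exponents $\{\{1,11,15\}\}$, and it is not recursively free.
\end{theor}
\begin{proof}
\emph{The intersection points.} Two mirrors $L_s$, $L_t$ meet in the axis of $st$, which is perpendicular to the axes of $s$ and $t$. No involution in $G$ fixes a vertex, so $T_u\cap L_s=\{u,su\}$ and $T_u\cap T_v=\{u,v\}$ are pairs of distinct vertices. By (a) and (b), the intersection points and the lines through each of them are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & number & mirrors & tangents\\ \hline
axes of order $2$ & $15$ & $2$ & $0$\\
axes of order $3$ & $10$ & $3$ & $0$\\
axes of order $5$ & $6$ & $5$ & $2$\\
non-antipodal pairs of vertices & $60$ & $1$ & $2$
\end{tabular}
\end{center}
Since $G$ is transitive on the $15$ mirrors, each mirror contains two axes of each order and four further intersection points. Thus $n_H=10$ for a mirror, and clearly $n_H=11$ for a tangent.

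\smallskip
\emph{Freeness.} The table gives $c(\Ac)=15+2\cdot70+6\cdot6-26=165$. Each of the $11$ intersection points on a tangent lies on at least three lines. By Lemma \ref{mult} with $n=11$, the exponents of the multirestriction to a tangent satisfy $d_1,d_2\ge11$. Their sum is $26$, so $d_1d_2\ge11\cdot15=c(\Ac)$. By Thm.\ \ref{yosh} equality holds, and $\Ac$ is free with exponents $\{\{1,11,15\}\}$.

\smallskip
\emph{No line can be added or removed.} If $\Ac$ were produced by one of the rules in Def.\ \ref{def:recfree}, by adding or removing a line $H$, then Thm.\ \ref{adddel} would give $\{\{1,n_H-1\}\}\subset\exp\Ac$. So it suffices to show that $n_H\notin\{12,16\}$ for every line $H$. We have seen this for $H\in\Ac$.

Let $H\notin\Ac$ meet the mirrors in $m$ points and contain $k$ pairs of distinct vertices. These pairs are disjoint, because $H$ is not one of the tangents, and they lie on mirrors. Each of the other $12-2k$ tangents meets $H$ in a point which lies on no further line of $\Ac$. Therefore
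\[ n_H=m+12-2k. \]
If $k>0$, then $H=L_\tau$ for an involution $\tau\notin G$ which permutes $2k$ vertices. Hence $k\le4$ by Lemma \ref{ten}.

Suppose that $H$ contains at most one axis. Then $m\in\{15,14,13,11\}$. If $m$ is odd, then so is $n_H$, and if $m=14$, then $n_H\ge18$.

Suppose now that $H$ contains two axes. Then $H=L_\tau$, where $\tau\notin G$ is the half-turn about their common perpendicular. By (b), all intersection points of $\Ac$ on $H$ are axes. If none of them has order $5$, then $k=0$ and $m\ge15/3$, so $n_H\ge17$.

Otherwise let $q\in H$ be an axis of order $5$. The five mirrors through $q$ meet each other, and meet $H$, only in $q$. Together they therefore contain the five other axes of order $5$, all ten axes of order $3$, and ten axes of order $2$, and none of these lies on $H$. Only five axes of order $2$ remain. The rotation through $72^\circ$ about $q$ permutes these five, but it preserves no plane of $\RR^3$ containing $q$. As the axes on $H$ lie in one such plane, at most four of the five are on $H$. Thus $n_H\ge27-6-4=17$.
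\end{proof}

\begin{remar}\label{F11}
The intersection lattice of $\Ac$ has a recursively free realization over $\FF_{11}$, as found in \cite{CH}. To see this, embed $G\cong A_5$ into $\PSL_2(\FF_{11})$ (see \cite[II.8.27]{H67}). The point stabilizers of $\PSL_2(\FF_{11})$ on $\mathbb{P}^1(\FF_{11})$ have order $55$, so those of $G$ have order dividing $5$. As there are only $12$ points, $\mathbb{P}^1(\FF_{11})\cong I$ as a $G$-set. Reading Def.\ \ref{def:A} over $\FF_{11}$, with roots in an algebraic closure, we obtain an arrangement $\Bc$ of $27$ planes in $\FF_{11}^3$.

Over either field, three tangents are never concurrent. The triples $(T_u,T_v,L_s)$, $(T_u,L_s,L_t)$ and $(L_r,L_s,L_t)$ are concurrent if and only if $su=v$, $su=tu$, and $rst$ has order two, respectively. For the last claim, note that involutions are the classes of invertible matrices of trace zero, and that $\tr(XYZ)$ is a nonzero alternating trilinear form on the $2\times2$ matrices of trace zero. All these conditions depend only on $G$ and $I$, so $\Ac$ and $\Bc$ have isomorphic intersection lattices.

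We finish with an argument from \cite{Y06}, which goes back to \cite{Z90}. The number of vectors of $\FF_{11}^3$ on no plane of $\Bc$ is $\chi_\Bc(11)=0$ by \cite[Thm.~2.69]{OT}, so $\Bc$ covers $\FF_{11}^3$. So does a pencil of $12$ planes, which is recursively free with exponents $\{\{1,11,0\}\}$. Add the other $121$ planes to this pencil one by one, and then remove those which are not in $\Bc$. At each step the smaller arrangement covers $\FF_{11}^3$, so the restriction has $12$ elements and exponents $\{\{1,11\}\}$. By Thm.\ \ref{adddel} the exponents $1$ and $11$ persist, and every step is allowed by Def.\ \ref{def:recfree}. Hence $\Bc\in\RF$.
\end{remar}

\bigskip
\noindent\textbf{Correction.} The hypothesis of Lemma \ref{mult} should read $n\ge2$, as its proof shows. The lemma is applied only with $n=11$.

\end{document}
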